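\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HS}{\mathrm{HS}}

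\title{Eigenvalue splitting at an energy-level crossing in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two coupled semiclassical Schr\"odinger operators on $\R^n$ with potential wells, at energies where their characteristic sets cross. When the classical flows are periodic, we determine the distribution of the eigenvalue splitting at the scale $h^{3/2}$. It is the density of states of a hopping operator on a graph whose vertices are the classical orbits and whose edges are the crossing points. For arbitrary flows, the coupling moves the eigenvalues by $\cO(h^{3/2})$ on average. It moves them by $o(h^{3/2})$ unless trajectories of the two flows meet again, after equal times, for a set of crossing points of positive measure. In particular, for $n\ge2$, a generic symmetric double well has no splitting of the order known in dimension one. Tangential crossings of any order are allowed.
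\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the eigenvalues, as $h\to0^+$, of the system
\begin{equation}\label{sys}
P=\begin{pmatrix}P_1&hW\\ hW^*&P_2\end{pmatrix}\quad\text{in }L^2(\R^n)\oplus L^2(\R^n),\qquad P_j=-h^2\Delta+V_j(x),
\end{equation}
where $W$ is a semiclassical differential operator of order one and $n\ge1$ is arbitrary. Such a system models two electronic levels of a molecule in the Born--Oppenheimer approximation. The integer $n$ counts the vibrational degrees of freedom, so that $n=1$ only covers diatomic molecules. We suppose that both potentials form wells, and we work above the crossing, where the two energy surfaces intersect in phase space.

For a scalar symmetric double well, the splitting is a tunneling effect and is exponentially small \cite{HS}. The distribution of the highly excited levels of one well depends on the classical flow. If the flow is periodic, they form clusters around the Bohr--Sommerfeld energies, and a small perturbation splits each cluster according to its averages over the orbits \cite{We,CdV1,HR}. If the periodic orbits have measure zero, no such clusters exist \cite{DG}.

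For the system \eqref{sys}, the splitting below the crossing is again exponentially small \cite{Pe}. Above the crossing, and for $n=1$, Krivko and Kucherenko \cite{KK} showed that the eigenvalues are close to those of $P_1$ and $P_2$. Assal and Fujii\'e \cite{AF} proved that the error is $\cO(h^{3/2})$, and computed the splitting of order $h^{3/2}$ for symmetric wells. Their paper is our starting point. For harmonic wells on the line, see also \cite{BZ,Ru}, and for the parallel one-dimensional theory of resonances, see \cite{FMW,AFH}. In higher dimension, the propagation through a transversal crossing is well understood \cite{Ha,CdV2,FLR}, and exponentially small resonance widths are studied in \cite{GM,MS}. We know of no result on the splitting above the crossing for $n\ge2$.

There are three new difficulties when $n\geq2$. No quantization rule for individual eigenvalues is available. An interval of length $h^{3/2}$ contains on average $h^{3/2-n}$ levels, so that the problem does not reduce to a $2\times2$ matrix. Finally, some trajectories are always tangent to the crossing hypersurface, and the transition amplitude blows up there.

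We prove two theorems. The first treats periodic flows, a condition which is automatic for a simple well on the line. Theorem \ref{thA} identifies the distribution of the splitting with the density of states of an operator on the graph formed by the intersecting orbits. For $n=1$ this graph has two vertices. For $n\ge2$ its components can be infinite, and two displaced oscillators in the plane already lead to Harper's operator. Theorem \ref{thB} treats arbitrary flows. It extends the bound $\cO(h^{3/2})$, in the mean, to every dimension, and gives a classical condition under which nothing happens at this order. This condition holds for generic symmetric wells when $n\ge2$ (Proposition \ref{generic}).

The method has two parts. In the first, we estimate sums of squares of the matrix elements of $W$ between nearby levels, and convert them into bounds on the counting function. This step does not distinguish tangential crossings from transversal ones. In the second, we follow a beam carried by a closed orbit through its crossing points. The local computation is of the type found in \cite{Ha,FLR}. We use it only on almost every orbit, without any uniformity, and conclude by a resolvent argument borrowed from the theory of unimodular networks \cite{AL}. In this way no analysis near the tangential points is needed. The theorem may be compared with Zelditch's Szeg\H{o} limit formulae for Fourier integral operators \cite{Ze}.

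\section{Assumptions and results}

\noindent{\bf Assumption (A1).} The potentials $V_1,V_2$ are smooth and real, tend to $+\infty$ at infinity, and have bounded derivatives of every order $\ge2$. Moreover $W=r_0(x)+ir(x)\cdot hD_x$, where $r_0$ and $r=(r_1,\dots,r_n)$ are bounded with all their derivatives.

\medskip
We set $w=r_0+ir\cdot\xi$ and $p_j=|\xi|^2+V_j(x)$, and denote by $\Phi_j^t$ the Hamiltonian flow of $p_j$. We write $P=P_0+h\cW$ with $P_0=P_1\oplus P_2$. The eigenvalues of $P$ and $P_0$, in increasing order and with multiplicity, are $E_k$ and $E_k^0$. By the \emph{symmetric case} we mean $V_2=V_1\circ\iota$, where $\iota\neq{\rm Id}$ is an orthogonal involution of $\R^n$. Let
$$
\Gamma_j(E)=\{p_j=E\},\qquad \Sigma(E)=\Gamma_1(E)\cap\Gamma_2(E),
$$
and fix a bounded open interval $I_0$.

\medskip
\noindent{\bf Assumption (A2).} For $E\in I_0$, one has $dp_j\ne0$ on $\Gamma_j(E)$ and $dp_1\wedge dp_2\neq0$ on $\Sigma(E)$.

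\medskip
Nothing is assumed about the zeros of the Poisson bracket
$$
\beta=\{p_1,p_2\}=2\xi\cdot\nabla(V_2-V_1).
$$
These are the tangential crossings. They are present whenever $n\ge2$ and $\Sigma(E)\neq\emptyset$.

\subsection{Periodic flows}\mbox{}

\medskip
\noindent{\bf Assumption (A3).} For $j=1,2$ and $E\in I_0$, the set $\Gamma_j(E)$ is nonempty and connected, and $\Phi_j^{T_j(E)}={\rm Id}$ on it, for a smooth function $T_j>0$. Almost every point of $\Gamma_j(E)$ has least period $T_j(E)$.

\medskip
The action $\mathcal A_j(E)=\oint\xi\cdot dx$ over the time $T_j(E)$ is then independent of the orbit, and $\mathcal A_j'=T_j$. We use the following theorem (\cite{HR}, \cite[Chapter 15]{DS}). There is an integer $\nu_j$ such that every eigenvalue of $P_j$ in a compact part of $I_0$ lies within $\cO(h^2)$ of a root of
\begin{equation}\label{BS}
\mathcal A_j(E)\in2\pi h\,(\Z+\nu_j/4).
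\end{equation}
Fix $E_*\in I_0$, and choose roots $\cE_j=E_*+\cO(h)$ of \eqref{BS} in resonance, that is
\begin{equation}\label{res}
\cE_1=\cE+dh^{3/2},\qquad \cE_2=\cE-dh^{3/2},\qquad d=d(h)=\cO(1).
\end{equation}
Here $h$ may be restricted to any set accumulating at $0$. In the symmetric case one can take $d=0$ for all small $h$. Let $\Pi_j$ be the spectral projector of $P_j$ on the cluster of eigenvalues $\cE_j+\cO(h^2)$. Let $\mathcal J_h$ be the set of consecutive indices $k$ for which $E_k^0$ belongs to one of these two clusters.

Write $\Gamma_j,\Sigma,T_j$ for the above objects at the energy $E_*$. Let $\cV_j$ be the set of orbits of $\Phi_j^t$ in $\Gamma_j$. On $\cV=\cV_1\sqcup\cV_2$ we put the finite measure $\fm$ whose restriction to $\cV_j$ is the image of $T_j^{-1}\delta(p_j-E_*)\,dx\,d\xi$. The \emph{crossing graph} has vertex set $\cV$. Each $\rho\in\Sigma$ with $\beta(\rho)\ne0$ is an edge, which joins the two orbits $\gamma_1(\rho)$, $\gamma_2(\rho)$ through $\rho$ and has the weight
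\begin{equation}\label{weight}
c(\rho)=w(\rho)\sqrt{\frac{2\pi}{T_1T_2|\beta(\rho)|}}\,.
\end{equation}
Almost every connected component of this graph is locally finite. On such a component we define the \emph{hopping operator}
\begin{equation}\label{hop}
\begin{aligned}
(A_hf)(\gamma)&=d\,f(\gamma)+\sum_{\rho\in\gamma\cap\Sigma}c(\rho)e^{i\theta_h(\rho)}f(\gamma_2(\rho))&&(\gamma\in\cV_1),\\
(A_hf)(\gamma)&=-d\,f(\gamma)+\sum_{\rho\in\gamma\cap\Sigma}\overline{c(\rho)}e^{-i\theta_h(\rho)}f(\gamma_1(\rho))&&(\gamma\in\cV_2).
\end{aligned}
\end{equation}
The real phases $\theta_h(\rho)$ are given in \eqref{phase}. They consist of classical actions divided by $h$ and of an $h$-independent Maslov-type term, and only their sums along cycles matter. We denote by $\delta_\gamma$ the unit mass at $\gamma$.

\begin{theorem}\label{thA}
Assume {\bf (A1)}, {\bf (A2)}, {\bf (A3)} and \eqref{res}. For each $h$, the operator $A_h$ is essentially self-adjoint on the finitely supported functions, in $\ell^2$ of almost every component. For every bounded continuous $F$, as $h\to0^+$,
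\begin{equation}\label{law}
(2\pi h)^{n-1}\sum_{k\in\mathcal J_h}F\Big(\frac{E_k-\cE}{h^{3/2}}\Big)=\int_{\cV}\langle F(A_h)\delta_\gamma,\delta_\gamma\rangle\,d\fm(\gamma)+o(1).
\end{equation}

In particular, if $d=0$ and almost every component is a tree, the integral is independent of $h$ and depends only on $|c|$. It then defines an even measure with second moment
\begin{equation}\label{second}
\frac{4\pi}{T_1T_2}\int|w|^2\,\delta(p_1-E_*)\,\delta(p_2-E_*)\,dx\,d\xi .
\end{equation}
\end{theorem}

\begin{remark}
In the setting of \cite{AF}, the graph has two vertices, joined by the two edges $\rho_\pm=(0,\pm\sqrt{E_*})$. For $d=0$, Theorem \ref{thA} gives the splitting
$$
2h^{3/2}\big|c(\rho_+)e^{i\theta_h(\rho_+)}+c(\rho_-)e^{i\theta_h(\rho_-)}\big|+o(h^{3/2}).
$$
This is the two-path interference formula of \cite{AF}, where the remainder is sharper. Examples with $n\geq2$ are worked out in Section \ref{examples}.
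\end{remark}

\subsection{Arbitrary flows}
The following condition plays for the splitting the role that the condition of Duistermaat and Guillemin \cite{DG} plays for clustering.

\medskip
\noindent{\bf Assumption (A4).} In the hypersurface $\bigcup_{E\in I_0}\Sigma(E)$, the points $\rho$ such that $\Phi_1^t(\rho)=\Phi_2^t(\rho)$ for some $t\ne0$ form a set of measure zero.

\medskip
Let $(U_k)$ be an orthonormal eigenbasis of $P_0$, with $P_0U_k=E_k^0U_k$, in which each vector has only one nonzero component. For a compact interval $I\subset I_0$, the number of $E_k^0\in I$ is $\cO(h^{-n})$, and we define the mean displacement
$$
\mathcal D_h=h^n\sum_{E_k^0\in I}|E_k-E_k^0|.
$$
The min-max principle only gives $\mathcal D_h=\cO(h)$.

\begin{theorem}\label{thB}
Assume {\bf (A1)}.
\begin{itemize}
\item[i)] Under {\bf (A2)}, one has $\mathcal D_h=\cO(h^{3/2})$.
\item[ii)] Under {\bf (A2)} and {\bf (A4)}, one has $\mathcal D_h=o(h^{3/2})$, and for every $\eta>0$,
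\begin{equation}\label{vect}
h^n\sum_{E_k^0\in I}\big\|\mathbf 1_{\{|P-E_k^0|>\eta h^{3/2}\}}U_k\big\|^2\longrightarrow0 .
\end{equation}
\item[iii)] Let $\mathcal D_h(\tau)$ be the mean displacement for the potentials $V_1$, $V_2+\tau$. With no further assumption, $\int_{-1}^1\mathcal D_h(\tau)\,d\tau=\cO(h^2\log^2(1/h))$.
\end{itemize}
\end{theorem}

A splitting of order $h^{3/2}$ carries a state from one well to the other in a time $t$ of order $h^{-1/2}$, for the evolution $e^{-itP/h}$. By \eqref{vect}, under {\bf (A4)} all but $o(h^{-n})$ of the states $U_k$ stay in their well during such times. For symmetric wells on the line, {\bf (A4)} fails, since the two periods coincide. In higher dimension the situation is the opposite.

\begin{proposition}\label{generic}
Let $n\ge2$, and assume {\bf (A1)} and {\bf (A2)} in the symmetric case. Let $I_1$ be an open interval with closure in $I_0$. Let $\mathcal Q$ be the Fr\'echet space of real functions in $C_b^\infty(\R^n)$ which vanish on $\{V_1=V_2\}$. For $Q$ in a residual subset of a neighborhood of $0$ in $\mathcal Q$, the symmetric pair $V_1+Q$, $(V_1+Q)\circ\iota$ satisfies {\bf (A1)}, {\bf (A2)} and {\bf (A4)} on $I_1$.
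\end{proposition}

\begin{remark}
The exponent in i) is optimal (see Section \ref{examples}). We do not determine the exact order of $\mathcal D_h$ under {\bf (A4)}. If both {\bf (A3)} and {\bf (A4)} fail, as may happen when the variables separate, we only obtain i) and iii).
\end{remark}

\section{Coupling of nearby levels and location of the eigenvalues}

\subsection{Wave packets}
For $\rho=(x_0,\xi_0)$ and a profile $\varphi\in\cS(\R^n)$, set
$$
\Psi_\rho\varphi(x)=h^{-n/4}e^{i\xi_0\cdot(x-x_0)/h}\varphi\big((x-x_0)/\sqrt h\big).
$$
Bounds and limits for profiles refer to the topology of $\cS$. We denote by $\Op$ the semiclassical Weyl quantization. A linear form on $\R^{2n}$ is identified with the corresponding linear combination of $y$ and $D_y$, acting on profiles, and we put $\ell_j=dp_j(\rho)$. The following facts hold uniformly for bounded $\rho,\rho',t,s$ and bounded profiles.

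\begin{itemize}
\item[(W1)] If $B$ is $P_j$, $W$, $W^*$ or the quantization of a symbol in $C_c^\infty$, and $b$ is its principal symbol, then $B\Psi_\rho\varphi=\Psi_\rho(b(\rho)\varphi+\cO(\sqrt h))$.
\item[(W2)] $\langle\Psi_\rho\varphi,\Psi_{\rho'}\psi\rangle=\cO(\langle(\rho-\rho')/\sqrt h\rangle^{-\infty})$.
\item[(W3)] With $\rho(t)=\Phi_j^t\rho$ and $S(t)=\int_{\rho}^{\rho(t)}\xi\cdot dx$ along the trajectory,
$$
e^{-it(P_j-p_j(\rho))/h}\Psi_\rho\varphi=e^{iS(t)/h}\Psi_{\rho(t)}\big(\cM_j(t)\varphi+\cO(\sqrt h)\big).
$$
Here $\cM_j(t)$ is metaplectic, and $\cM_j(t)\lambda\cM_j(t)^{-1}=\lambda\circ d\Phi_j^{-t}$ for every linear form $\lambda$.
\item[(W4)] $e^{-is(P_j-p_j(\rho))/\sqrt h}\Psi_\rho\varphi=\Psi_\rho\big(e^{-is\ell_j}\varphi+\cO(\sqrt h)\big)$.
\end{itemize}

These are standard, see \cite{CR}. In (W3) the exact profile solves $i\partial_t\varphi=(-\Delta_y+V^h)\varphi$, where $hV^h(t,y)$ is the remainder in the first order Taylor expansion of $V_j(x(t)+\sqrt h\,y)$. In (W4) the generator is $\ell_j+\sqrt h(-\Delta_y+V^h(0,y))$. The derivatives of $V^h$ of order $\ge2$ are uniformly bounded, so both statements follow from energy estimates for the functions $y^a\partial_y^b\varphi$.

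We also fix $\varphi_0\in\cS$ with $\|\varphi_0\|_{L^2}=1$. For every trace class operator $K$,
\begin{equation}\label{trace}
\tr K=(2\pi h)^{-n}\int\langle K\Psi_\rho\varphi_0,\Psi_\rho\varphi_0\rangle\,d\rho .
\end{equation}

\subsection{Sums of matrix elements}
Let $(\lambda_k,u_k)$ and $(\mu_l,v_l)$ be the eigenvalues and orthonormal eigenfunctions of $P_1$ and $P_2$. We treat two cases together, with $m\in\{1,2\}$ and $e,t\in\R^m$:
$$
\begin{array}{lll}
m=1:&q(\lambda,\mu)=\lambda-\mu-e,&(t_1,t_2)=(t,-t);\\
m=2:&q(\lambda,\mu)=(\lambda,\mu)-e,&(t_1,t_2)=t.
\end{array}
$$
We also write $q(\rho)=q(p_1(\rho),p_2(\rho))$. For $g\in C_c^\infty(\R^m)$ and $b\in C_c^\infty(\R^{2n})$, put
$$
G(x)=\int g(t)e^{-it\cdot x}dt,\qquad S_g(b)=\sum_{k,l}|\langle\Op(b)v_l,u_k\rangle|^2\,G\big(q(\lambda_k,\mu_l)/h\big).
$$

\begin{lemma}\label{golden}
Suppose that, at each $\rho\in Z:=\supp b\cap\{q=0\}$, the differential $dq$ has rank $m$, and $\Phi_1^{t_1}\Phi_2^{t_2}\rho\ne\rho$ for all $t\in\supp g\setminus\{0\}$. Then
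$$
S_g(b)=(2\pi h)^{m-n}\Big(g(0)\int|b|^2\delta(q)\,d\rho+o(1)\Big).
$$
The bound $S_g(b)=\cO(h^{m-n})$ is uniform under small changes of $e$.
\end{lemma}

\begin{proof}
Let $B=\Op(b)$ and
$$
B_g=\int g(t)e^{it\cdot e/h}e^{-it_1P_1/h}Be^{-it_2P_2/h}\,dt .
$$
Then $S_g(b)=\tr(B^*B_g)$. In \eqref{trace}, the complement of a small compact neighborhood of $\supp b$ contributes $\cO(h^\infty)$. In this neighborhood, the integrand is of the form $L=\langle B_g\Psi_\rho\varphi,\Psi_\rho\psi\rangle$ with bounded profiles.

For $\rho$ near $Z$ and $t\in\supp g$, we have $|\Phi_1^{t_1}\Phi_2^{t_2}\rho-\rho|\ge c|t|$. This follows from the rank condition for small $t$, and from compactness for the other $t$. By (W1)--(W3), the integrand defining $L$ is $\cO(\langle t/\sqrt h\rangle^{-\infty})$. Hence $L=\cO(h^{m/2})$ near $Z$. Elsewhere $L=\cO(1)$.

An integration by parts gives $P_1B_g-B_gP_2-eB_g=-ihB_{g'}$ if $m=1$. If $m=2$, it gives $(P_1-e_1)B_g=-ihB_{\partial_1g}$ and $B_g(P_2-e_2)=-ihB_{\partial_2g}$. By (W1), each component of $q(\rho)L/\sqrt h$ is therefore a sum of terms of the same form as $L$. Iterating, we get
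$$
L=\cO\big(h^{m/2}\langle q(\rho)/\sqrt h\rangle^{-\infty}\big).
$$
This is uniform for nearby values of $e$, and proves the last assertion.

It also allows us to use dominated convergence. Near $Z$, take as coordinates $y=q(\rho)/\sqrt h$ and a projection $\rho_0$ of $\rho$ on $\{q=0\}$, and put $t=\sqrt h\,s$. By (W1) and (W4),
$$
h^{-m/2}\langle B_g\Psi_\rho\varphi_0,B\Psi_\rho\varphi_0\rangle\longrightarrow g(0)|b(\rho_0)|^2\int e^{-is\cdot y}a(s)\,ds,
$$
where $a(s)=\langle e^{-is_1\ell_1}e^{-is_2\ell_2}\varphi_0,\varphi_0\rangle$ is a Schwartz function of $s\in\R^m$. The integral in $y$ of the last integral is $(2\pi)^ma(0)=(2\pi)^m$, and the change of variables provides a second factor $h^{m/2}$.
\end{proof}

Put $W_{kl}=\langle Wv_l,u_k\rangle$. For a compact interval $I'\subset I_0$, set
$$
M(e,r)=\sum_{\lambda_k,\mu_l\in I',\ |\lambda_k-\mu_l-e|\le r}|W_{kl}|^2 .
$$

\begin{corollary}\label{sums}
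Assume {\bf (A1)} and {\bf (A2)}, and let $E_*\in I_0$.
\begin{itemize}
\item[a)] Uniformly for $e_1,e_2$ near $E_*$, one has $\sum_{|\lambda_k-e_1|\le h,\,|\mu_l-e_2|\le h}|W_{kl}|^2=\cO(h^{2-n})$.
\item[b)] Uniformly for $e$ near $0$, one has $M(e,h)=\cO(h^{1-n})$.
\item[c)] Under {\bf (A4)}, one has $\limsup_{h\to0}h^{n-1}M(0,h/T)\le C/T$ for all $T\ge1$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $\chi\in C_c^\infty(I_0)$ equal to $1$ near $I'\cup\{E_*\}$, and let $b=w\chi(p_2)$. Then $W\chi(P_2)-\Op(b)=\cO(h)$ in norm. Since $\cO(h^{-n})$ eigenfunctions are involved, we may replace $W$ by $\Op(b)$, with errors whose squares sum to $\cO(h^{2-n})$. Choose $g$ supported in $\{|t|\le\varepsilon_0\}$, with $G\ge0$ everywhere and $G\ge1$ on $[-1,1]^m$. If $\varepsilon_0$ is small, Lemma \ref{golden} applies by {\bf (A2)}, and gives a) and b).

For c), take $m=1$ and $e=0$. Let $Z_T$ be the set of $\rho\in Z$ such that $\Phi_1^t\rho=\Phi_2^t\rho$ for some $0<|t|\le\varepsilon_0T$. Such times are bounded away from $0$, so $Z_T$ is compact, and it has measure zero. Write $b=b'+b''$, where $b'$ vanishes near $Z_T$, $|b'|\le|b|$ and $\int|b''|^2\delta(q)\,d\rho\le1/T$. With $g_T(t)=T^{-1}g(t/T)$, we have
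$$
M(0,h/T)\le C\big(S_{g_T}(b')+S_g(b'')+h^{2-n}\big).
$$
Lemma \ref{golden} applies to both sums.
\end{proof}

\subsection{A perturbation lemma}
Let $N_A(E)$ denote the number of eigenvalues of $A$ below $E$. The next lemma is a variant of the Birman--Schwinger argument.

\begin{lemma}\label{pert}
Let $A$ be self-adjoint and bounded below, with compact resolvent. Let $V$ be a symmetric form with relative bound $<1$. For $E\in\R$ and $\delta>0$, put $D=|A-E|+\delta$. Suppose that $D^{-1/2}VD^{-1/2}=K+K'$, with $K,K'$ self-adjoint and $\|K'\|\le1/8$. Then, with an absolute constant $C$,
\begin{equation}\label{count}
|N_{A+V}(E)-N_A(E)|\le\rank\mathbf 1_{[E-\delta,E+\delta]}(A)+C\|K\|_{\HS}^2 .
\end{equation}
Moreover, if $z=E+i\delta$ and $A'=A+D^{1/2}K'D^{1/2}$,
\begin{equation}\label{resolv}
\delta\,\|(A+V-z)^{-1}-(A'-z)^{-1}\|_{\HS}\le C\|K\|_{\HS}.
\end{equation}
\end{lemma}

\begin{proof}
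Decompose $K=K_0+K_1$ spectrally, with $\|K_1\|\le1/8$ and $\rank K_0\le64\|K\|_{\HS}^2$. Let $A''=A'+D^{1/2}K_1D^{1/2}$. Passing from $A''$ to $A+V$ changes the counting function by at most $\rank K_0$. It changes the resolvent by an operator of rank at most $\rank K_0$ and norm at most $2/\delta$.

On the spectral subspace $\{A>E+\delta\}$, the form $A''-E$ is at least $D/4$. On $\{A<E-\delta\}$, it is at most $-D/4$. The min-max principle gives \eqref{count}.

The inverse of $D^{-1/2}(A-z)D^{-1/2}$ has norm at most $\sqrt2$. Hence $D^{1/2}(A'-z)^{-1}D^{1/2}$ and $D^{1/2}(A''-z)^{-1}D^{1/2}$ are bounded by an absolute constant. The resolvent identity and $D\ge\delta$ now give \eqref{resolv}.
\end{proof}

\section{Microlocal study at a crossing point and the hopping operator}\label{sec4}

In this section and the next, the hypotheses are those of Theorem \ref{thA}.

\subsection{Transverse profiles}
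For $\rho\in\Gamma_j$ and $\varphi,\psi\in\cS$, define
$$
(\varphi|\psi)_{j,\rho}=\frac1{T_j}\int_\R\langle e^{-is\ell_j}\varphi,\psi\rangle\,ds .
$$
After a metaplectic transformation which turns $\ell_j$ into $y_n$, this is
$$
\frac{2\pi}{T_j}\int\varphi(y',0)\overline{\psi(y',0)}\,dy'.
$$
Dividing $\cS$ by the null vectors and completing, we get a Hilbert space $\cH_{j,\rho}\simeq L^2(\R^{n-1})$, which is $\mathbb C$ if $n=1$. We say that an element is \emph{smooth} if it is the class of a Schwartz function, and we use the same letter for a representative.

The orbits of least period $T_j$ form a manifold of dimension $2n-2$. Its cotangent space at the orbit of $\rho$ consists of the linear forms $\lambda$ which commute with $\ell_j$, modulo $\ell_j$. The corresponding operators $e^{i\lambda}$ act irreducibly on $\cH_{j,\rho}$. By (W3), $\cM_j(t)$ induces a unitary map $\cH_{j,\rho}\to\cH_{j,\rho(t)}$ which intertwines these actions.

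\subsection{Transfer operator}

\begin{proposition}\label{transfer}
Let $\rho\in\Sigma$ with $\beta(\rho)\ne0$, and let $\kappa=(2\pi/T_1T_2|\beta(\rho)|)^{1/2}$. There is a unitary map $\cT_\rho:\cH_{2,\rho}\to\cH_{1,\rho}$ such that, for $\varphi\in\cS$,
$$
\frac1{T_2}\int_{-R}^Re^{-is\ell_2}\varphi\,ds\longrightarrow\kappa\,\cT_\rho\varphi\quad\text{in }\cH_{1,\rho}\quad(R\to\infty).
$$
The same holds with the indices exchanged and $\cT_\rho^{-1}$ in place of $\cT_\rho$. Both maps preserve smooth elements, and commute with $e^{i\lambda}$ when $\lambda$ commutes with $\ell_1$ and $\ell_2$.
\end{proposition}

\begin{proof}
By a metaplectic transformation we may assume $\ell_1=y_n$ and $\ell_2=\pm|\beta|D_{y_n}$. Then $\cH_{1,\rho}$ and $\cH_{2,\rho}$ are identified isometrically with $L^2(\R^{n-1})$ by
$$
\varphi\mapsto(2\pi/T_1)^{1/2}\varphi(y',0)\qquad\text{and}\qquad\varphi\mapsto(T_2|\beta|)^{-1/2}\int\varphi(y',y_n)\,dy_n .
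$$
Let $\cT_\rho$ be the identity of $L^2(\R^{n-1})$. On $y_n=0$, the integral in the statement converges to $(T_2|\beta|)^{-1}\int\varphi\,dy_n$, which gives the first limit. The second follows from
$$
\frac1{T_1}\int\!\!\int_{-R}^Re^{-isy_n}\varphi\,ds\,dy_n\longrightarrow\frac{2\pi}{T_1}\varphi(y',0).
$$
The last assertion is clear, since the forms in question involve only $y'$ and $D_{y'}$.
\end{proof}

\subsection{The crossing graph}
Let $d\sigma=\delta(p_1-E_*)\delta(p_2-E_*)\,d\rho$, a finite measure on $\Sigma$. Near a point where $\beta\ne0$, the map $(\rho,t)\mapsto\Phi_j^t\rho$ gives coordinates on $\Gamma_j$, in which $\delta(p_j-E_*)\,d\rho=|\beta|\,d\sigma\,dt$. The points of $\Gamma_j$ whose orbit has a tangential crossing are critical values of this map, and so form a null set. Therefore, for $f\ge0$,
\begin{equation}\label{flux}
\int_{\cV_j}\sum_{\rho\in\gamma\cap\Sigma}f(\rho)\,d\fm(\gamma)=\int_\Sigma f|\beta|\,d\sigma .
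\end{equation}
Call $\gamma\in\cV_j$ \emph{regular} if it has least period $T_j$ and no tangential crossing. Almost every vertex is regular, and a regular vertex has finite degree. By \eqref{flux}, the union of the components which meet a given null set is null.

The maps $\gamma_2(\rho)\mapsto\gamma_1(\rho)$ are measure preserving local diffeomorphisms between regular orbits, and countably many of them describe all the edges. This implies the mass transport identity \cite{FM,AL}: if $f\geq0$ is a measurable function of pairs of vertices in the same component, then
\begin{equation}\label{MT}
\int\sum_{\gamma'}f(\gamma,\gamma')\,d\fm(\gamma)=\int\sum_{\gamma'}f(\gamma',\gamma)\,d\fm(\gamma).
\end{equation}

Composing these local diffeomorphisms along a closed walk based at $\gamma$, we obtain a \emph{return map} which fixes $\gamma$. Call a component \emph{good} if its vertices are regular and all its return maps have differential equal to the identity at their base point.

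\begin{lemma}\label{good}
Almost every component is good. The number of edges joining two regular vertices is bounded by a constant $N_0$.
\end{lemma}

\begin{proof}
All return maps are germs of countably many smooth local maps $R$. The set where $R(\gamma)=\gamma$ and $dR(\gamma)\ne{\rm Id}$ is contained in a countable union of hypersurfaces, and is therefore null. This proves the first assertion.

By {\bf (A2)} there is $\varepsilon>0$ such that $\Phi_1^{s_1}\rho\ne\Phi_2^{s_2}\rho$ for $\rho\in\Sigma$ and $0<|(s_1,s_2)|<\varepsilon$. The pairs of times at which two given orbits meet thus form an $\varepsilon$-separated subset of $[0,T_1)\times[0,T_2)$.
\end{proof}

We can now define the phases in \eqref{hop}. Choose measurably a base point $\rho_\gamma$ on each regular orbit $\gamma\in\cV_j$, and put $\cH_\gamma=\cH_{j,\rho_\gamma}$. For a trajectory of $p_j$ in $\Gamma_j$, with $S$ as in (W3), set
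$$
\alpha_j(t)=\big(S(t)+t(\cE_j-E_*)\big)/h .
$$
An edge $\rho$ is reached from the base point of $\gamma_j(\rho)$ after a time $t_j\in[0,T_j)$. It carries the $h$-independent unitary map
$$
\mathbf T_\rho=\cM_1(t_1)^{-1}\cT_\rho\cM_2(t_2):\ \cH_{\gamma_2(\rho)}\to\cH_{\gamma_1(\rho)} .
$$
This map intertwines the operators $e^{i\lambda}$, through the differential of $\gamma_2(\rho)\mapsto\gamma_1(\rho)$. In a good component, the product of the $\mathbf T_\rho^{\pm1}$ along a closed walk thus commutes with all the $e^{i\lambda}$. By irreducibility it is a scalar. We identify the spaces $\cH_\gamma$ of the component with each other along a spanning tree. Each $\mathbf T_\rho$ then becomes a scalar $e^{i\omega(\rho)}$, and we set
\begin{equation}\label{phase}
\theta_h(\rho)=\alpha_2(t_2)-\alpha_1(t_1)+\omega(\rho).
\end{equation}
A change of spanning tree conjugates $A_h$ by a diagonal unitary operator. The diagonal matrix elements, and the moduli of matrix elements, used below are unaffected by this and are measurable.

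\begin{lemma}\label{approx}
Let $z\notin\R$ and $\varepsilon>0$. There are a radius $R$ independent of $h$, and vectors $f_{\gamma,h}$ supported in the graph ball of center $\gamma$ and radius $R$, such that
$$
\|f_{\gamma,h}\|\le\frac2{|\im z|},\qquad\int\|(A_h-z)f_{\gamma,h}-\delta_\gamma\|^2\,d\fm(\gamma)\le\varepsilon^2 .
$$
Consequently $A_h$ is essentially self-adjoint on almost every component.
\end{lemma}

\begin{proof}
Delete the edges having an endpoint $\gamma$ with $\sum_{\rho\in\gamma\cap\Sigma}|c(\rho)|>K$. Let $A^K$ be the resulting operator and $X=A_h-A^K$. By Schur's test, $\|A^K\|\le K':=K+\sup|d|$. By Lemma \ref{good} and \eqref{flux},
$$
\int\|X\delta_\gamma\|^2d\fm\le2N_0\int_{\text{deleted edges}}|c|^2|\beta|\,d\sigma .
$$
Since $|c|^2|\beta|$ is bounded, the right-hand side tends to $0$ as $K\to\infty$. It does not depend on $h$.

Given $K$ and $0<\varepsilon'<1$, choose a polynomial $\pi$ with $|(x-z)\pi(x)-1|\le\varepsilon'$ on $[-K',K']$. Put $f_{\gamma,h}=\pi(A^K)\delta_\gamma$. Then $\|f_{\gamma,h}\|\le2/|\im z|$ and
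$$
\|(A_h-z)f_{\gamma,h}-\delta_\gamma\|\le\varepsilon'+\|X\pi(A^K)\delta_\gamma\|.
$$
By \eqref{MT},
$$
\int\|X\pi(A^K)\delta_\gamma\|^2d\fm=\int\|\pi(A^K)^*X\delta_\gamma\|^2d\fm\le\frac4{|\im z|^2}\int\|X\delta_\gamma\|^2d\fm .
$$
It suffices to take $K$ large and $\varepsilon'$ small.

Letting $\varepsilon\to0$ with $z=\pm i$, we see that $\delta_\gamma$ lies in the closure of the range of $A_h\mp i$ for almost every $\gamma$. This then holds for all the vertices of almost every component.
\end{proof}

\section{Microlocal connection formulae}

For $\rho\in\Gamma_j$, define the \emph{beam} $J_{j,\rho}\varphi=h^{-1/4}\Pi_j\Psi_\rho\varphi$. Remainders for beams are in $L^2$.

\begin{proposition}\label{beams}
For bounded $\rho$ and bounded profiles,
\begin{equation}\label{size}
\|\Pi_j\Psi_\rho\varphi\|=\cO\big(h^{1/4}\langle(p_j(\rho)-E_*)/\sqrt h\rangle^{-\infty}\big).
\end{equation}
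Now fix $\varphi,\psi\in\cS$ and a point $\rho\in\Gamma_j$ whose orbit $\rho(t)$ lies in a good component.
\begin{itemize}
\item[i)] $\langle J_{j,\rho}\varphi,J_{j,\rho}\psi\rangle\to(\varphi|\psi)_{j,\rho}$, and $\langle J_{j,\rho}\varphi,J_{j,\rho'}\psi\rangle\to0$ if $\rho'\in\Gamma_j$ is on another orbit.
\item[ii)] For fixed $t$, one has $J_{j,\rho}\varphi=e^{i\alpha_j(t)}J_{j,\rho(t)}\cM_j(t)\varphi+o(1)$.
\item[iii)] If $j=2$, then
$$
h^{-1/2}\Pi_1WJ_{2,\rho}\varphi=\sum_{t\in[0,T_2),\ \rho(t)\in\Sigma}c(\rho(t))\,e^{i\alpha_2(t)}J_{1,\rho(t)}\cT_{\rho(t)}\cM_2(t)\varphi+o(1).
$$
If $j=1$, the same formula holds with the indices exchanged and with $W^*,\bar c,\cT^{-1}$ in place of $W,c,\cT$.
\end{itemize}
\end{proposition}

By i), changing the representative of a smooth element changes its beam by $o(1)$. Thus the formula in iii) is meaningful.

\begin{proof}
We have $\Pi_j\le G((P_j-\cE_j)/h)$, with $G$ as in the proof of Corollary \ref{sums} for $m=1$. For $\rho$ near $\Gamma_j$ and small $t$, we have $|\Phi_j^t\rho-\rho|\ge c|t|$. So (W2) and (W3) give $\|\Pi_j\Psi_\rho\varphi\|^2=\cO(\sqrt h)$ there. Elsewhere this quantity is $\cO(1)$. If $|p_j(\rho)-E_*|\ge\sqrt h$, then for every $N$,
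$$
|p_j(\rho)-E_*|^N\|\Pi_j\Psi_\rho\varphi\|\le2^N\|\Pi_j(P_j-p_j(\rho))^N\Psi_\rho\varphi\|=2^Nh^{N/2}\|\Pi_j\Psi_\rho\varphi'\|,
$$
where $\varphi'$ is bounded by (W1). This proves \eqref{size}. Point ii) follows from (W3), \eqref{size} and the identity $\Pi_je^{-it(P_j-\cE_j)/h}=\Pi_j+\cO(h)$.

Let $\vartheta\in C_c^\infty(\R)$ satisfy $\sum_{k\in\Z}\vartheta(t+kT_j)=1/T_j$. We claim that, in operator norm,
\begin{equation}\label{average}
\Pi_j=\int\vartheta(t)e^{-it(P_j-\cE_j)/h}dt+\cO(h).
\end{equation}
Indeed, $\hat\vartheta(x)=\int\vartheta(t)e^{-itx}dt$ is a Schwartz function, and $\hat\vartheta(2\pi k/T_j)=\delta_{k,0}$. By \eqref{BS}, an eigenvalue $\lambda$ near $E_*$, in the $k$-th cluster counted from $\cE_j$, satisfies
$$
(\lambda-\cE_j)/h=2\pi k/T_j+\cO(h\langle k\rangle^2).
$$
For $k\ne0$, this quantity has the sign of $k$ and modulus at least $c|k|$. Hence $\hat\vartheta((\lambda-\cE_j)/h)=\delta_{k,0}+\cO(h)$. On the rest of the spectrum, $\hat\vartheta((\lambda-\cE_j)/h)=\cO(h^\infty)$.

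For i), insert \eqref{average} in $h^{-1/2}\langle\Pi_j\Psi_\rho\varphi,\Psi_{\rho'}\psi\rangle$. Take $\vartheta$ supported in $(-T_j,T_j)$, so that $\vartheta(0)=1/T_j$. If the orbits differ, the integrand is $\cO(h^\infty)$ by (W2) and (W3). If $\rho'=\rho$, it is $\cO(\langle t/\sqrt h\rangle^{-\infty})$, because $T_j$ is the least period. Setting $t=\sqrt h\,s$ and using (W4), we obtain the limit.

For iii), choose $\vartheta$ so that the crossing times of $\rho(t)$ in its support are exactly those in $[0,T_2)$, with $\vartheta=1/T_2$ near each of them. Since $\Pi_1W=\cO(1)$, the left-hand side of iii) is
$$
h^{-3/4}\int\vartheta(t)\,\Pi_1We^{-it(P_2-\cE_2)/h}\Psi_\rho\varphi\,dt+\cO(h^{1/4}).
$$
By (W1), (W3) and \eqref{size}, the integrand has norm $\cO(h^{1/4}\langle(p_1(\rho(t))-E_*)/\sqrt h\rangle^{-2})$. The zeros $t'$ of $p_1(\rho(t))-E_*$ are simple. So the times at distance at least $R\sqrt h$ from them contribute $\cO(1/R)$. By (W1), (W3), (W4) and \eqref{size}, the interval $t=t'+\sqrt h\,s$, $|s|\le R$, contributes
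$$
w(\rho(t'))\,e^{i\alpha_2(t')}J_{1,\rho(t')}\Big(\frac1{T_2}\int_{-R}^Re^{-is\ell_2}\cM_2(t')\varphi\,ds\Big)+o(1).
$$
Let $h\to0$ and then $R\to\infty$. Point i) and Proposition \ref{transfer} give the formula. The case $j=1$ is proved in the same way.
\end{proof}

On $\Ran\Pi_1\oplus\Ran\Pi_2$, consider the self-adjoint matrix
$$
\mathbf M_h=\begin{pmatrix}d&h^{-1/2}\Pi_1W\Pi_2\\ h^{-1/2}\Pi_2W^*\Pi_1&-d\end{pmatrix}.
$$
Its norm need not be bounded as $h\to0$, because of the tangential crossings. For this reason we work with its resolvent.

\begin{proposition}\label{cluster}
One has $(2\pi h)^{n-1}\rank\Pi_j\to\fm(\cV_j)$. For $z\notin\R$,
$$
(2\pi h)^{n-1}\tr(\mathbf M_h-z)^{-1}=\int g_h\,d\fm+o(1),\qquad g_h(\gamma):=\langle(A_h-z)^{-1}\delta_\gamma,\delta_\gamma\rangle .
$$
\end{proposition}

\begin{proof}
Fix $\gamma\in\cV_j$ in a good component, and a smooth $\psi\in\cH_\gamma$. Through the identifications made in Section \ref{sec4}, $\psi$ defines a smooth element of each $\cH_{\gamma'}$ of the component. Let $\mathbf J\delta_{\gamma'}$ be its beam at $\rho_{\gamma'}$, and extend $\mathbf J$ by linearity. By Proposition \ref{beams} and \eqref{phase},
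$$
\langle\mathbf Jf,\mathbf Jf'\rangle=\|\psi\|^2\langle f,f'\rangle+o(1),\qquad\mathbf M_h\mathbf Jf=\mathbf JA_hf+o(1).
$$
This is uniform for bounded $f,f'$ supported in a fixed finite set, and $\|\psi\|$ is the norm of $\cH_\gamma$.

Fix $\varepsilon>0$, take $f=f_{\gamma,h}$ from Lemma \ref{approx}, and put $r_h(\gamma)=\|(A_h-z)f-\delta_\gamma\|$. Then
$$
\|(\mathbf M_h-z)\mathbf Jf-\mathbf J\delta_\gamma\|\le\|\psi\|r_h(\gamma)+o(1).
$$
Both resolvents have norm at most $1/|\im z|$. Hence
\begin{equation}\label{local}
\big|\langle(\mathbf M_h-z)^{-1}\mathbf J\delta_\gamma,\mathbf J\delta_\gamma\rangle-\|\psi\|^2g_h(\gamma)\big|\le\frac{2\|\psi\|^2}{|\im z|}r_h(\gamma)+o(1).
\end{equation}
By Proposition \ref{beams} ii), the same holds for a beam issued from any point of $\gamma$.

We apply \eqref{trace} to $\Pi_j(\mathbf M_h-z)^{-1}\Pi_j$. By the functional calculus, the complement of a neighborhood of $\Gamma_j$ contributes $\cO(h^\infty)$. Near $\Gamma_j$, write $\rho=\rho_0+\sqrt h\,y\,\mathbf n(\rho_0)$, with $\rho_0\in\Gamma_j$, $y\in\R$ and $\mathbf n=\nabla p_j/|\nabla p_j|^2$. Up to a constant phase, $\Psi_\rho\varphi_0=\Psi_{\rho_0}\varphi_y$, where $\varphi_y$ is the phase space translate of $\varphi_0$ by $y\mathbf n(\rho_0)$. Let $dL$ be the measure $\delta(p_j-E_*)\,d\rho$. By \eqref{size},
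$$
(2\pi h)^{n-1}\tr\Pi_j(\mathbf M_h-z)^{-1}\Pi_j=\frac1{2\pi}\iint\langle(\mathbf M_h-z)^{-1}J_{j,\rho_0}\varphi_y,J_{j,\rho_0}\varphi_y\rangle\,dy\,dL(\rho_0)+o(1),
$$
where the integral is over $|y|\le ch^{-1/2}$ and the integrand is $\cO(\langle y\rangle^{-2})$ uniformly. Moreover
$$
\int(\varphi_y|\varphi_y)_{j,\rho_0}\,dy=\frac1{T_j}\iint e^{-isy}\langle e^{-is\ell_j}\varphi_0,\varphi_0\rangle\,ds\,dy=\frac{2\pi}{T_j}.
$$
We now use \eqref{local}, and apply dominated convergence to the positive part of its left-hand side minus the term in $r_h$. The normalized trace differs from $\int_{\cV_j}g_h\,d\fm$ by at most
$$
\frac2{|\im z|}\int r_h\,d\fm+o(1)\le C\varepsilon+o(1).
$$
Since $\varepsilon$ is arbitrary, the second assertion follows. The first is obtained from the same computation, with the identity in place of the resolvent.
\end{proof}

\section{Proofs of Theorems \ref{thA} and \ref{thB}}

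\subsection{Proof of Theorem \ref{thA}}
Essential self-adjointness is in Lemma \ref{approx}. Let $\nu_h$ be the measure defined by the integral in \eqref{law}. Its mass is $\fm(\cV)$. Its second moment $\int\|A_h\delta_\gamma\|^2d\fm$ is bounded, by Lemma \ref{good} and \eqref{flux}. It is therefore enough to prove \eqref{law} along sequences for which $\nu_h$ converges weakly to some $\nu$. By Proposition \ref{cluster}, the counting measure of the eigenvalues of $\mathbf M_h$, multiplied by $(2\pi h)^{n-1}$, then converges weakly to $\nu$ as well.

Let $\Pi=\Pi_1\oplus\Pi_2$, and apply Lemma \ref{pert} with
$$
A=P_0+h\Pi\cW\Pi,\qquad V=P-A,\qquad E=\cE+xh^{3/2},\qquad\delta=\eta h^{3/2},
$$
where $x\in\R$ and $\eta>0$ are fixed. On $\Ran\Pi$, we have $A=\cE+h^{3/2}\mathbf M_h+\cO(h^2)$. On its orthogonal complement, $A=P_0$ and $D\ge c\,\Omega(P_0)$, where $\Omega(\lambda)=h+|\lambda-E_*|$.

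Let $I'$ be a small fixed interval centered at $E_*$. We take for $K'$ the compression of $D^{-1/2}VD^{-1/2}$ to the spectral subspace $\{P_0\notin I'\}$. There $D\geq c(P_0+C)$, so $\|K'\|=\cO(h)$. On $\Ran\Pi$, we use $D^{-1}\le\delta^{-1}$ and $\Omega(P_0)=\cO(h)$. Since $\Pi V\Pi=0$, the resulting loss $h/\delta$ occurs only once, and
$$
\|K\|_{\HS}^2\le Ch^2\,\frac h\delta\sum_{\lambda_k\in I'\text{ or }\mu_l\in I'}\frac{|W_{kl}|^2}{\Omega(\lambda_k)\Omega(\mu_l)} .
$$

Cut $I'$ into intervals of length $h$. By Corollary \ref{sums} a), the pairs with both eigenvalues in $I'$ contribute $\cO(h^{-n}\log^2(1/h))$ to the sum. Each of these intervals contains $\cO(h^{1-n})$ eigenvalues \cite[Chapter 10]{DS}, and the corresponding norms $\|W^*u_k\|$, $\|Wv_l\|$ are bounded. So the other pairs contribute $\cO(h^{-n}\log(1/h))$. Altogether
$$
\|K\|_{\HS}^2=\cO\big(h^{3/2-n}\log^2(1/h)\big)=o(h^{1-n}).
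$$

Let $N_-$ be the number of eigenvalues of $P_0$ below the two clusters, and suppose $\nu(\{x\})=0$. Then $(2\pi h)^{n-1}(N_A(E)-N_-)\to\nu((-\infty,x))$. By \eqref{count}, replacing $N_A$ by $N_P$ changes the limit points by at most $\nu([x-\eta,x+\eta])$. As $\eta$ is arbitrary, the limit is the same for $N_P$. Finally, $\#\{k\in\mathcal J_h;\ E_k<E\}$ is the number $N_P(E)-N_-$ truncated to $[0,\rank\Pi]$. This proves \eqref{law}.

On a tree, all the phases, including those of $c$, are removed by a diagonal unitary conjugation. If $d=0$, changing the sign on $\cV_2$ conjugates $A_h$ to $-A_h$, so the measure is even. Its second moment is $2\int|c|^2|\beta|\,d\sigma$ by \eqref{flux}, and this is \eqref{second}. \qed

\subsection{Proof of Theorem \ref{thB}}
Choose compact intervals $I\subset I^+\subset I'\subset I_0$, each in the interior of the next. Let $h^2\le\delta\le h$. For $E\in I^+$, we apply Lemma \ref{pert} to $A=P_0$ and $V=h\cW$. As above, $K'$ is the compression to $\{P_0\notin I'\}$, and $\|K'\|=\cO(h)$. Put $\Lambda=\int_{I^+}\|K\|_{\HS}^2\,dE$. With $r=|\lambda-\mu|$, one has
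$$
\int_\R\frac{dE}{(|E-\lambda|+\delta)(|E-\mu|+\delta)}\le C\phi(r),\qquad\phi(r):=\frac{\log(2+r/\delta)}{r+\delta}.
$$
The sum of the $|W_{kl}|^2$ over the pairs with at least one eigenvalue in $I'$ is $\cO(h^{-n})$. Therefore
\begin{equation}\label{Lam}
\Lambda\le Ch^2\sum_{\lambda_k,\mu_l\in I'}|W_{kl}|^2\phi(|\lambda_k-\mu_l|)+Ch^{2-n}\log(1/h).
\end{equation}
The number $|N_P(E)-N_{P_0}(E)|$ counts the indices $k$ for which $E$ separates $E_k$ from $E_k^0$. Moreover $E_k-E_k^0=\cO(h)$ for $E_k^0\in I$. Integrating \eqref{count} over $I^+$, we get
\begin{equation}\label{disp}
\mathcal D_h\le C\delta+Ch^n\Lambda .
\end{equation}

For iii), take $\delta=h^2$ and replace $\mu_l$ by $\mu_l+\tau$. The $W_{kl}$ do not change, and $\int_{-1}^1\phi(|\lambda_k-\mu_l-\tau|)\,d\tau=\cO(\log^2(1/h))$. The claim follows from \eqref{Lam} and \eqref{disp}.

For i) and ii), take $\delta=\eta h^{3/2}$ and $T\ge1$. We use $\phi\le C/\delta$ for $r\le h/T$, and $\phi\le Cr^{-1}\log(1/h)$ for $r>h/T$. Summing the latter terms over intervals of length $h$ with Corollary \ref{sums} b), we obtain
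$$
\Lambda\le Ch^2\delta^{-1}M(0,h/T)+CTh^{2-n}\log^2(1/h).
$$
The choice $\eta=T=1$ gives i). Under {\bf (A4)}, Corollary \ref{sums} c) shows that $\Lambda=o(h^{3/2-n})$ for each $\eta$. Then \eqref{disp} gives $\mathcal D_h=o(h^{3/2})$.

It remains to prove \eqref{vect}. If $E_k^0\in I$, then $A'U_k=E_k^0U_k$. For $|E-E_k^0|\le\delta$, the spectral theorem gives
$$
\delta^2\big\|\big((P-z)^{-1}-(A'-z)^{-1}\big)U_k\big\|^2\ge c\,\big\|\mathbf 1_{\{|P-E_k^0|>\delta\}}U_k\big\|^2 .
$$
We integrate in $E$, sum over $k$ and use \eqref{resolv}. The left-hand side of \eqref{vect} is at most $Ch^n\Lambda/\delta$, which tends to $0$. \qed

\subsection{Displaced oscillators}\label{examples}
Let $V_{1,2}(x)=\sum_k\omega_k^2(x_k\pm a_k)^2$, with $\omega_k>0$ and $a\ne0$. This pair is symmetric, and {\bf (A2)} holds above the crossing energy $V_1(0)$. The two flows are affine with the same linear part. One has $\Phi_1^t\rho=\Phi_2^t\rho$ if and only if $\omega_kt\in\pi\Z$ for every $k$ with $a_k\ne0$. If no $a_k$ vanishes, exactly one of our two situations occurs: {\bf (A3)} holds if the $\omega_k$ are commensurate, and {\bf (A4)} holds otherwise.

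Now take $n=2$, $V_{1,2}=x_1^2+(x_2\pm a)^2$ with $a>0$, $W=r_0(x)$, $E_*>a^2$ and $d=0$. Then $T_1=T_2=\pi$. The energy $\epsilon=\xi_2^2+(x_2\pm a)^2$ of the second mode is constant on each component of the graph. Its distribution under $\fm$ is $2\pi\,d\epsilon$ on $[0,E_*]$.

The vertices with $\epsilon<a^2$ are isolated. An orbit with $\epsilon>a^2$ has two crossing points, where $|\beta|=8a\sqrt{\epsilon-a^2}$. From each crossing point to the next one along the graph, $(x_1,\xi_1)$ rotates by the angle $\alpha=2\arccos(a/\sqrt\epsilon)$. If $\alpha/\pi$ is irrational, the component is an infinite path. Theorem \ref{thA} thus gives the limit measure
$$
2\pi\Big(a^2\delta_0+\int_{a^2}^{E_*}\nu^\epsilon\,d\epsilon\Big).
$$
Here $\nu^\epsilon$ is the density of states, averaged over $\theta$, of the Jacobi matrix on $\ell^2(\Z)$ with zero diagonal and off-diagonal entries
$$
\frac{r_0\big(\sqrt{E_*-\epsilon}\,\cos(\theta+m\alpha),0\big)}{2\sqrt{\pi a}\,(\epsilon-a^2)^{1/4}},\qquad m\in\Z .
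$$

For a nonzero constant $r_0$, each $\nu^\epsilon$ is an arcsine law, as in Rudnick's theorem on the Rabi model \cite{Ru}. Fatou's lemma in the variable $E_*$ then shows that $\mathcal D_h\ge ch^{3/2}$. So Theorem \ref{thB} i) is optimal.

If $r_0(x)=x_1$ on a large ball, the variables do not separate. Let $\mathsf S$ be the shift on $\ell^2(\Z)$, and let $\mathsf C$ be multiplication by $e^{i(\theta+m\alpha)}$. The Jacobi matrix is a multiple of $\mathsf X+\mathsf X^*+\mathsf Y+\mathsf Y^*$, where $\mathsf X=\mathsf C\mathsf S$ and $\mathsf Y=\mathsf C^*\mathsf S$ commute up to the factor $e^{\pm2i\alpha}$. This is the chiral form of the critical Harper operator \cite{JK}. The splitting is then distributed as a superposition of rescaled densities of states of the Hofstadter model, with the fluxes $2\alpha(\epsilon)$.

\appendix
\section{Generic symmetric wells}

We prove Proposition \ref{generic}. Let $X=\{V_1=V_2\}$. By {\bf (A2)}, $\nabla(V_1-V_2)\ne0$ on $X\cap\{V_1<\sup I_0\}$. Hence, for small $Q\in\mathcal Q$, the compact set $S=\bigcup_{E\in\overline{I_1}}\Sigma(E)$ does not depend on $Q$, and {\bf (A2)} persists on $\overline{I_1}$.

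Let $\Phi^t$ be the flow of $p_1+Q$. Put $\iota\rho=(\iota x,\iota\xi)$ and $\bar\rho=(x,-\xi)$. The second flow is $\iota\Phi^t\iota$. For $\rho\in S$, consider the equations
$$
{\rm(a)}\ \ \Phi^t\rho=\rho,\qquad{\rm(b)}\ \ \Phi^t\rho=\iota\rho\ \text{ or }\ \Phi^t\rho=\iota\bar\rho,\qquad{\rm(c)}\ \ \Phi^t\rho=\iota\Phi^t\iota\rho .
$$
For each of them, let $Z_T(Q)$ be the compact set of $\rho$ admitting a solution with $T^{-1}\le|t|\le T$. Its measure is upper semicontinuous in $Q$. By Baire's theorem, it suffices to show that $\{Q;\ |Z_T(Q)|<\varepsilon\}$ is dense for all $T$ and $\varepsilon$. We treat (a), (b), (c) in this order. At each step we may start from a $Q$ for which the previous equations have no solution $t\ne0$, for almost every $\rho$.

Call a solution $(t,\rho)$ \emph{nondegenerate} if the derivative with respect to $Q$ of the difference of the two sides has rank at least $2$. Suppose that, for almost every $\rho$, all the solutions with $t\neq0$ are nondegenerate. Choose a compact set $S'$ of such points with $|S\setminus S'|<\varepsilon$. By compactness there is a finite-dimensional family $Q+\sum s_iQ_i$ such that, for small $s$, the $s$-derivative has rank at least $2$ at every solution with $\rho\in S'$ and $T^{-1}\le|t|\le T$. For fixed $\rho$, the solutions $(t,s)$ lie in countably many submanifolds of codimension $2$, whose projections on the $s$-space are null. By Fubini's theorem, $S'\cap Z_T$ is null for almost every small $s$. This gives the density.

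It remains to check nondegeneracy. We discard the points $\rho$ where $\beta=0$, those with $\iota\rho\in\{\rho,\bar\rho\}$, and those whose orbit meets $\{\xi=0\}$. Since $n\ge2$, they form a null subset of $S$. In case (a), suppose first that $|t|$ is the least period.

Two trajectories of equal energy which pass through the same point $x$, with $\xi\neq0$, either have non-parallel velocities there or lie on the same orbit up to time reversal. A trajectory which meets its own reversal passes through $\xi=0$. Consequently the projection $x(\tau)$ of $\Phi^\tau\rho$, for $\tau$ between $0$ and $t$, has finitely many self-intersections. In case (c) it also meets the projection of $\Phi^\tau\iota\rho$ finitely often, because (b) has no solution. So there is a short time interval during which $x(\tau)$ avoids $X$ and all these intersections.

Take $\tau_0$ in this interval and a unit vector $v\perp\xi(\tau_0)$. Choose $Q'\in\mathcal Q$ supported near $x(\tau_0)$ and vanishing on the curve, with $\nabla Q'(x(\tau))$ approximating $\delta(\tau-\tau_0)v$. The right-hand side of the equation does not vary. The variation of $\Phi^t\rho$ is tangent to the energy surface and approximates $\pm d\Phi^{t-\tau_0}(0,v)$. Repeat this at a nearby time $\tau_1$, with a nearby vector. The symplectic product of the two limiting vectors is $\pm2(\tau_1-\tau_0)(1+o(1))\ne0$. The two variations are therefore independent, even modulo the Hamiltonian vector field.

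Finally, as in Lemma \ref{good}, the linearized Poincar\'e map is the identity at almost every periodic point of $S$. At such a point, the variation over $k$ periods equals $k$ times the variation over one period, modulo the Hamiltonian vector field. This covers the remaining solutions of (a). \qed

\end{document}
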